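\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title{Stable rep-tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polycube $T$ stably tiles a cube if some prism $T\times[0,1]^k$ tiles a cube, in which case that prism is a rep-tile. We classify the polycubes which stably tile a cube, and those which stably tile an orthant. In both cases $T$ must occupy a corner of its bounding box, and the only other condition concerns the common zeros of a few explicit polynomials in one variable. It follows that nearly every polycube with a corner is stably a rep-tile, without any change to its shape. Our main tool turns an arbitrary signed tiling into a true tiling by adding dimensions. We also use it to show that a prism over the ring of eight squares is a rep-tile, although this ring tiles no box in any dimension.
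\end{abstract}
\maketitle

\section{Polycubes which are stably rep-tiles}

\subsection{Main result.}
We determine exactly which polycubes tile a cube after being thickened into enough extra dimensions. Each of these thickened polycubes is a \emph{rep-tile}: it can be cut into two or more congruent pieces similar to the whole. The answer consists of a geometric condition and an algebraic one, and the algebraic one almost always holds.

A \emph{polycube} $T\subset\R^d$ is a finite non-empty union of unit cubes $t+[0,1]^d$ with $t\in\Z^d$, called \emph{cells}. It need not be connected, and we identify it with its set of vectors $t$. For $n\ge d$ put $T_n=T\times[0,1]^{n-d}$. We say that $T$ has a tiling property \emph{stably} if some $T_n$ has it. Tiles may be moved by arbitrary isometries.

\begin{definition}\label{def:root}
A polycube $T$ \emph{has a corner} if one of its cells contains a vertex of its bounding box. A number $\alpha\in\C^*$ is a \emph{root} of $T$ if
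\[
D_\eps(\alpha):=\sum_{t\in T}\alpha^{\eps\cdot t}=0\qquad\text{for all }\eps\in\{\pm1\}^d.
\]
It is a \emph{double root} if
\[
\sum_{t\in T}\Big(\prod_{j\in J}t_j\Big)\alpha^{\eps\cdot t}=0
\qquad\text{for all }\eps\in\{\pm1\}^d\text{ and all }J\subseteq\{1,\dots,d\}.
\]
\end{definition}

Roots and double roots are the zeros of greatest common divisors of integer polynomials, so they are easy to compute. We prove that $T$ stably tiles a cube precisely when it has a corner, its roots are roots of unity, and it has no double root.

\subsection{A brief history of rep-tiles and extra dimensions.}
Rep-tiles were introduced by Golomb \cite{Gol64}, who went on to rank polyominoes by the regions they tile \cite{Gol66}. A polyomino which tiles a rectangle is a rep-tile, a rep-tile tiles a quadrant, and a tile of the quadrant tiles the plane. Hochberg and Reid \cite{HR} found polycube rep-tiles in dimensions three and higher which tile no box of their own dimension.

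The topology of rep-tiles is now understood. After the three-dimensional case was settled in \cite{BMR}, Blair, Cahn, Kjuchukova and Schwartz proved the following.

\begin{theorem}[\cite{BCKS}]
A compact smooth $n$-manifold in $\R^n$ whose boundary is connected can be moved by a topological isotopy to a polycube which tiles a cube, and so to a rep-tile.
\end{theorem}

They also showed that a small notch can prevent a polycube from tiling at all, and they observed that the questions left open are geometric. Which actual shapes are rep-tiles? In a fixed dimension, neighboring questions have no algorithmic answer. It is undecidable whether a set of polyominoes tiles some rectangle \cite{Yang}, and a recent preprint \cite{DL} announces the same for tiling $\R^3$ with one polycube.

Extra dimensions change the picture. Gruslys, Leader and Tan \cite{GLT} proved Chalcraft's conjecture that every polycube stably tiles Euclidean space. For bounded regions, Gruslys \cite{Gru} showed that a subset of $\{0,1\}^d$ whose size is a power of two stably tiles the cube of side two. Our main theorem treats every polycube.

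\begin{theorem}\label{thm:main}
Let $T\subset\R^d$ be a polycube.
\begin{enumerate}
\item[(a)] $T$ stably tiles a cube if and only if it has a corner, all its roots are roots of unity, and it has no double root.
\item[(b)] $T$ stably tiles an orthant if and only if it has a corner and all its roots are roots of unity.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:sides} also determines which large cubes are tiled. Rep-tiles lie between (a) and (b) by Proposition~\ref{prop:nec}, which gives the next statement.

\begin{corollary}\label{cor:rep}
If $T$ is stably a rep-tile, then it has a corner and all its roots are roots of unity. If $T$ has no double root, the converse holds.
\end{corollary}

For example, the H-shaped heptomino, centered at the origin, has $D_\eps(x)=s^2+s+1$ for all $\eps$, where $s=x+x^{-1}$. Its roots are off the unit circle, so it is not a rep-tile in any dimension. Such failures are rare.

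\begin{corollary}\label{cor:notch}
Let $T$ be a polycube with a chosen corner cell, and let $\Delta$ be the difference between the largest and smallest values of $t_1+\dots+t_d$ on $T$. For all but at most $2\Delta$ of the other cells $c$, the polycube $T\setminus\{c\}$ stably tiles a cube, and so is stably a rep-tile.
\end{corollary}

\begin{proof}
We may assume $|T|\ge2$. Each $T\setminus\{c\}$ has a corner. If $\alpha$ is one of its roots, then $D_\eps(\alpha)=\alpha^{\eps\cdot c}$ for all $\eps$, where $D_\eps$ refers to $T$. Taking $\eps=\pm\mathbf 1$, with $\mathbf 1=(1,\dots,1)$, gives $D_{\mathbf 1}(\alpha)D_{\mathbf 1}(\alpha^{-1})=1$. This equation does not involve $c$. It fails at $\alpha=1$, so it has at most $2\Delta$ solutions.

If a solution $\alpha$ is not a root of unity, the numbers $\alpha^{\eps\cdot c}$ determine $c$. If $\alpha$ is a double root of $T\setminus\{c\}$, then it determines $\alpha^{\mathbf 1\cdot c}$ and each $c_j\alpha^{\mathbf 1\cdot c}$, and again it determines $c$. So each solution rules out at most one cell.
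\end{proof}

Subdividing $T$ by a factor $q$ gives $O(q)$ exceptional cells, while the boundary has on the order of $q^{d-1}$ cells. Hence for $d\ge3$ \emph{every} polycube with a corner becomes a stable rep-tile after one arbitrarily small notch is cut in a face. Counting one-cell extensions also shows, for fixed $d\ge 2$, that among the subsets of a cube of side $w$ containing a given corner, all but a fraction $O(w^{1-d})$ are stable rep-tiles.

The paper has two further sections. In Section~\ref{sec:trade} we show how to trade negative tiles for dimensions, and we apply this to an explicit example. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. The dimensions produced are very large, and we do not try to bound them.

\subsection{Stable rep-tiles and Golomb's hierarchy.}
By \cite{GLT} and Theorem~\ref{thm:main}, membership in three levels of the stable hierarchy (space, orthant and box) is decided by a finite test. The remaining level considered here, that of rep-tiles, is really different from the box level.

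\begin{theorem}\label{thm:ring}
Let $O$ be the $3\times3$ square with its central cell removed. For all large $n$ the prism $O_n\cong S^1\times D^{n-1}$ is a rep-tile. No $O_n$ tiles a box.
\end{theorem}

For a polycube with a double root, Corollary~\ref{cor:signed} reduces being a stable rep-tile to a family of linear problems over $\Z$. We do not have a finite test in that case.

The proof of Theorem~\ref{thm:main} applies unchanged to a finite set of polycubes, if one asks that some member have a corner and uses the roots and double roots common to all members. Thus the undecidable problem of \cite{Yang} has a decidable stable version.

\section{Trading negative tiles for dimensions}\label{sec:trade}

Write $[l]=\{0,\dots,l-1\}$ and $\N=\{0,1,2,\dots\}$. Fix an integer $w\ge1$ such that a translate of the set $T\subset\Z^d$ lies in $\{0,\dots,w\}^d$. A \emph{copy} of $T$ in $\Z^n$ is a set
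\[
\{v+\eps_1t_1e_{i_1}+\dots+\eps_dt_de_{i_d}:t\in T\},
\]
where $v\in\Z^n$, $\eps\in\{\pm1\}^d$, and the indices $i_j$ are distinct. Copies are the lattice placements of $T_n$.

\subsection{Tilings lie on the lattice.}
The following standard observation lets us work with copies only.

\begin{lemma}\label{lem:lattice}
Suppose that isometric images of $T_n$ tile a region $Y$, which is a box $\prod[0,l_i]$, a scaled copy $\lambda T_n$, or the orthant $[0,\infty)^n$. Then the $l_i$, or $\lambda$, are integers, and every tile is a copy of $T$.
\end{lemma}

\begin{proof}
Let $Y$ be bounded. Delete all tiles which are parallel to the axes, and suppose some tiles remain. Their union is a finite union of axis-parallel boxes. Near its lexicographically least point $p$, it is the positive orthant with apex $p$. Some cell of a remaining tile contains $p$. Since $n$ orthogonal non-zero vectors with non-negative coordinates must lie along the axes, this cell is axis-parallel and has $p$ as its least vertex. This is a contradiction.

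So all tiles are axis-parallel, and almost every axis-parallel line meets $Y$ in a set of integer length. Hence the $l_i$ are integers, or $\lambda$ is rational. In the second case $\lambda^n$ counts the tiles, so $\lambda$ is an integer.

In all three cases $Y$ is therefore a union of lattice cells. Now repeat the first argument, deleting the tiles which are copies. It applies to the orthant too, because $\N^n$ is lexicographically well-ordered.
\end{proof}

In particular, if $T_n$ tiles a box or an orthant, or is a rep-tile, then the same holds for $T_{n+1}$.

\subsection{Tiles in a product.}
In this subsection each set comes with an arbitrary family of subsets, its \emph{tiles}. A tile of a product is a tile in one factor times a point in each other factor. A set is \emph{tileable} if it is a disjoint union of tiles. We call $X$ \emph{signed-tileable} if
\begin{equation}\label{eq:signed}
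1_X=\sum_{j=1}^N s_j1_{G_j}
\end{equation}
for finitely many signs $s_j=\pm1$ and tileable sets $G_j\subseteq X$.

\begin{theorem}\label{thm:trade}
Let $X$ be signed-tileable, and let $S$ be a finite set which is covered by its tiles. Then $X\times S^k$ is tileable for all large $k$.
\end{theorem}

The closest earlier result is due to Gruslys, Leader and Tomon \cite{GLTom}. They tile a power of $S$ assuming that, for some $r$, one multiset of tiles covers each point of $S$ exactly $r$ times and another covers each point $1\bmod r$ times. Theorem~\ref{thm:trade} needs no uniform cover, and it allows a possibly infinite factor $X$ which occurs only once. Laying different tiles in different slices is an idea from \cite{GLT}, and the induction in Lemma~\ref{lem:power} follows \cite{GLTom}.

\begin{lemma}\label{lem:absorb}
Suppose $X$ satisfies \eqref{eq:signed}, and let $K=2N+1$. Let $A_1,\dots,A_K$ be tiles of $S$, and let $E_i\subseteq A_i$ be arbitrary subsets. Then $X\times\big(\prod A_i\setminus\prod E_i\big)$ is tileable.
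\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,K\}$, let $C_I$ consist of the points of $\prod A_i$ whose $i$-th coordinate lies outside $E_i$ exactly when $i\in I$. These sets partition $\prod A_i$, and $C_\emptyset=\prod E_i$. Regard the sets $I$ as the vertices of the $K$-dimensional cube graph. If $I$ and $I'$ are adjacent, then $C_I\cup C_{I'}$ is tileable, since one of its factors is a whole $A_i$.

Choose disjoint sets $I_1,\dots,I_N\subseteq\{1,\dots,K-1\}$, where $|I_j|=1$ if $s_j=1$ and $|I_j|=2$ if $s_j=-1$. Lay down the disjoint tileable sets $G_j\times C_{I_j}$. Over a point $x\in X$, it remains to tile the union of the $C_I$ with $I$ outside
\[
H_x=\{\emptyset\}\cup\{I_j:x\in G_j\}.
\]
So it suffices to find a perfect matching of the cube graph with $H_x$ removed.

By \eqref{eq:signed}, $H_x$ contains equally many sets of even and of odd size. Pair each even one with an odd one. Join each pair $I,I'$ by a path which ascends from $I$ to $I\cup I'$ and then descends to $I'$. The paths are disjoint, and each has an even number of vertices. Match the interior vertices of each path along that path. Adjoining $K$ to all vertices of a path gives a parallel path, and we match all of its vertices along it. Finally, match every $I\subseteq\{1,\dots,K-1\}$ lying on no path with $I\cup\{K\}$.
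\end{proof}

\begin{lemma}\label{lem:power}
If a finite set $S$ is signed-tileable, then some power of $S$ is tileable.
\end{lemma}

\begin{proof}
Call $U\subseteq S$ \emph{good} if $S^r\times U^s$ is tileable for some $r\ge0$ and $s\ge1$. The empty set is good, and $S$ is a union of tiles. It is therefore enough to show that $V=U\cup A$ is good whenever $U$ is good and $A$ is a tile.

Take $K$ from Lemma~\ref{lem:absorb} for $X=S$, and put $U'=U\setminus A$ and $A'=A\setminus U$. A \emph{$U$-line} is a set equal to $U$ in one coordinate and to a point in each other coordinate. We have
\[
V^K=A^K\sqcup\bigsqcup_{i=1}^K A^{i-1}\times U'\times V^{K-i}.
\]
The terms with $i\ge2$ are tileable. The term with $i=1$ consists of $U'\times(A')^{K-1}$ together with disjoint $U$-lines, as one sees by locating the first coordinate which lies in $U$ after the initial one. Remove $(U\cap A)\times(A')^{K-1}$ from $A^K$ and join it to $U'\times(A')^{K-1}$, forming more $U$-lines. By Lemma~\ref{lem:absorb}, the product of $S$ with what is left of $A^K$ is tileable.

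Thus $S\times V^K$ is a disjoint union of tiles and $U$-lines. Its $s$-th power is then a disjoint union of tileable sets and sets of the form $U^s\times\{\text{point}\}$, up to the order of the coordinates. Multiplying by $S^r$ shows that $S^{r+s}\times V^{Ks}$ is tileable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Take $K$ from Lemma~\ref{lem:absorb}. Give $S^K$ a new family of tiles, namely all subsets $Z$ for which $X\times Z$ is tileable. For $u\in S^K$, choose tiles $A_i\ni u_i$ of $S$. Then $\prod A_i$ is a new tile, and so is $\prod A_i\setminus\{u\}$ by Lemma~\ref{lem:absorb}. Every point is thus a difference of two new tiles, and $S^K$ is signed-tileable for the new family.

By Lemma~\ref{lem:power}, some power $S^{Kk}$ is tileable by new tiles. Hence $X\times S^{Kk}$ is tileable by the original ones. Larger exponents are handled slice by slice.
\end{proof}

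\subsection{From signed tilings to rep-tiles.}
A \emph{signed tiling} of $X\subseteq\Z^n$ is an expression of $1_X$ as an integer combination, with bounded coefficients, of copies of $T$ \emph{contained in $X$}.

\begin{proposition}\label{prop:trade}
Suppose $T$ has a corner, $X\subseteq\Z^n$ has a signed tiling, and $l\ge2w$. Then copies of $T$ tile $X\times[l]^k$ for all large $k$.
\end{proposition}

\begin{proof}
Copies with the same orientation, whose translation vectors are distinct and congruent modulo $w+1$, are disjoint. Sorting copies in this way, and by their coefficients, puts the signed tiling in the form \eqref{eq:signed}. Each cell of $S=[l]^d$ has room for $w$ further cells on at least one side in every direction, so it is the corner cell of a copy inside $S$. Apply Theorem~\ref{thm:trade}.
\end{proof}

\begin{corollary}\label{cor:signed}
A polycube $T$ with a corner is stably a rep-tile if and only if the scaled prism $mT_n$ has a signed tiling for some $n\ge d$ and some integer $m\ge2w$.
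\end{corollary}

\begin{proof}
The cells of $mT_{n+k}$ form the set $mT_n\times[m]^k$, so Proposition~\ref{prop:trade} gives one direction. Conversely, iterating a rep-tiling makes its ratio as large as we like, and Lemma~\ref{lem:lattice} applies.
\end{proof}

\subsection{A rep-tile which never tiles a box.}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Center $O$ at the origin. Its generating polynomial is
\[
O(x_1,x_2)=\tau_1\tau_2-1,\qquad \tau_i=x_i+1+x_i^{-1}.
\]
Since $\tau_i\equiv-1\bmod(x_i+1)^2$, the number $-1$ is a double root. By Proposition~\ref{prop:nec}(iii) below, no $O_n$ tiles a box.

By Corollary~\ref{cor:signed}, it now suffices to give a signed tiling of $X=7O\times[7]^4$. Let $M$ be the group of integer functions on $X$ modulo the copies of $O$ inside $X$. We let $\tau_i$ act by replacing a cell with the sum of itself and its two neighbors in direction $i$. The copies are then the functions $(\tau_i\tau_j-1)v$.

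Suppose a cell $e\in[7]^4$ has two coordinates outside $\{2,3\}$. Place a ring with a corner at $e$, extending toward $\{2,3\}$ in both of these coordinates. This expresses $e$ through cells whose total coordinate distance to $\{2,3\}$ is smaller. By induction, it is enough to prove that $1_{7O}\otimes e=0$ in $M$ when three coordinates of $e$, in directions $a,b,c$, lie in $\{2,3\}$.

Put $e'=\tau_ae$. Using only rings inside $[7]^4$, we have
\[
\tau_ae'=\tau_a^2e\equiv\tau_a^2\tau_b\tau_ce\equiv\tau_a\tau_be\equiv e.
\]
Let $i\in\{1,2\}$, and let $\omega$ be a cell of $7O$ whose two neighbors in direction $i$ also lie in $7O$. Rings in the directions $i$ and $a$ give
\begin{equation}\label{eq:ring}
\tau_i\omega\otimes e'\equiv\omega\otimes e,\qquad \tau_i\omega\otimes e\equiv\omega\otimes e'.
\end{equation}
Let $\Lambda=\Z[\theta]/(\theta^2-1)$, and let $L$ be the free $\Lambda$-module on the cells of $7O$ modulo the relations $\tau_i\omega=\theta\omega$ for all such $i$ and $\omega$. By \eqref{eq:ring}, the assignments $\omega\mapsto\omega\otimes e$ and $\theta\omega\mapsto\omega\otimes e'$ define an additive map $L\to M$. So it is enough to show that $1_{7O}=0$ in $L$.

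Each relation expresses either end of a row of three cells through the other two. Sliding a $2\times2$ block around $7O$, we see that the four cells of one block generate $L$. Their images form a $\Lambda$-basis of
\[
\mathcal A=\Lambda[x_1^{\pm1},x_2^{\pm1}]/(\tau_1-\theta,\ \tau_2-\theta),
\]
so the natural map $L\to\mathcal A$ is injective. The image of $1_{7O}$ is a multiple of $O(x_1^7,x_2^7)$. In $\mathcal A$, the element $s=x_i+x_i^{-1}=\theta-1$ satisfies $s^2=-2s$, and therefore
\[
x_i^7+x_i^{-7}=s^7-7s^5+14s^3-7s=s.
\]
It follows that $O(x_1^7,x_2^7)=\theta^2-1=0$.
\end{proof}

\section{Nearly all is stably rep-tile}\label{sec:proof}

Until Section~\ref{sec:never} we assume that $T$ has a corner.

\subsection{Overview of the proof of Theorem~\ref{thm:main}.}
By Proposition~\ref{prop:trade}, we only have to find signed tilings. It is classical to study these through the common zeros of tile polynomials \cite{dB,Bar}. Two points need care here: the copies must stay inside the region, and we must control multiplicities in a number of variables which is not fixed in advance.

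The first point is handled by using homogeneous forms. For the second, we show that the binary forms having a tensor power in the tile ideal themselves form an ideal, in just two variables, and we compute it in large degrees. This gives signed tilings of cubes over each field, which we combine into a signed tiling over $\Z$. The orthant needs one further estimate. The necessity of our conditions is proved last.

\subsection{Tilings as forms.}
Translate $T$ so that, as a subset of $\Z^d$, it has bounding box $\prod\{0,\dots,w_j\}$, where $w_j\le w$. For $\eps\in\{\pm1\}^d$, let $T^\eps$ be the corresponding reflection of $T$ within this box. We identify it with the form
\[
T^\eps=\sum_{t\in T^\eps}\ \prod_{j=1}^d x_j^{t_j}z_j^{w_j-t_j}.
\]
Over any coefficient ring, let $J_n$ be the ideal generated by the forms $T^\eps$, evaluated at all choices of $d$ distinct pairs among $(x_1,z_1),\dots,(x_n,z_n)$.

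In the same way, a function on a box $\prod[l_i]$ is a form of degree $l_i-1$ in the $i$-th pair. The monomial multiples of the generators having these degrees are exactly the copies inside the box. So \emph{a function on a box is a linear combination of copies inside that box if and only if it lies in $J_n$}. For a given integer form this is a finite linear system, so solvability over $\C$ or $\overline\F_p$ is equivalent to solvability over $\Q$ or $\F_p$, respectively.

For a binary form $f$, write $f^{\otimes n}=\prod_{i\le n}f(x_i,z_i)$. The cube $[l]^n$ corresponds to $b_l^{\otimes n}$, where
\[
b_l=x^{l-1}+x^{l-2}z+\dots+z^{l-1}.
\]
We set $z=1$ without comment when speaking of polynomials in $x$.

Let $F$ be an algebraically closed field and let $\alpha\in F^*$. Define $\mu_F(\alpha)$ to be the largest $h\ge 0$ such that
\[
T^\eps\in\big((x_1-\alpha)^h,\dots,(x_d-\alpha)^h\big)\qquad\text{for all }\eps.
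\]
Clearly $\mu_F(\alpha)\le w$. Applying the operators $\prod_{j\in J}x_j\partial_j$ shows that $\mu_\C(\alpha)\ge1$ exactly for roots, and $\mu_\C(\alpha)\ge2$ exactly for double roots.

Since $T$ has a corner, some $T^\eps$ contains $(w_1,\dots,w_d)$. Setting all pairs of variables equal in this $T^\eps$ gives a binary form $D$ which is monic in $x$. Every $\alpha$ with $\mu_F(\alpha)>0$ is a zero of $D$, so we may define
\[
g_F=\prod_{\alpha\in F^*}(x-\alpha z)^{\mu_F(\alpha)}.
\]
The roots of $T$ are algebraic integers and $\mu_\C$ is Galois invariant. Hence $g_\C$ has integer coefficients.

\subsection{Null forms.}
Call a binary form $f$ over $F$ \emph{null} if $f^{\otimes n}\in J_n$ for some $n$. In that case any product $f_1\otimes\dots\otimes f_r$ of binary forms, at least $n$ of which are multiples of $f$, lies in $J_r$. In particular, multiples of $f$ are null. If $f'$ has the same degree as $f$ and $(f')^{\otimes n'}\in J_{n'}$, then expanding $(f+f')^{\otimes(n+n')}$ shows that $f+f'$ is null. So the null forms are the homogeneous elements of a homogeneous ideal $\mathcal N\subseteq F[x,z]$.

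\begin{proposition}\label{prop:null}
Every multiple of $g_F$ of sufficiently large degree is null over $F$.
\end{proposition}

\begin{proof}
We first show that $\mathcal N\ne0$. Let $n=d^2(w+1)$, and let $(\xi_1,\dots,\xi_n)\in(\mathbb P^1)^n$ be a common zero of $J_n$. If the $\xi_i$ took $d(w+1)$ different values, then $T^\eps$ would vanish on a product of $d$ sets of size $w+1$. This is impossible for a non-zero form of degree at most $w$ in each pair. So some value occurs at least $d$ times, and that value is a zero of $D$.

The form $(zD)^{\otimes n}$ also vanishes whenever some pair $(x_i,z_i)$ is $(0,0)$. It therefore vanishes on the whole affine zero set of $J_n$. By the Nullstellensatz, a power of $zD$ is null.

Let $g$ be the greatest common divisor of $\mathcal N$. The ideal $g^{-1}\mathcal N$ has no zero in $\mathbb P^1$, so it contains all forms of large degree. It remains to prove that $g$ divides $g_F$.

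Let $u$ be a linear form dividing $g$ exactly $h\ge1$ times, and let $v$ be a linear form independent of $u$. Choose a null form $G=u^hG_0$ with $u\nmid G_0$, and let $G^{\otimes r}\in J_r$. Write $u_j,v_j$ for $u,v$ in the $j$-th pair of variables. We claim that
\begin{equation}\label{eq:claim}
T^\eps\in(u_1^h,\dots,u_d^h)\qquad\text{for all }\eps.
\end{equation}
Expand $T^\eps=\sum_\beta c_\beta\prod_j u_j^{\beta_j}v_j^{w_j-\beta_j}$. If the claim fails, there is a $\beta$ with $c_\beta\ne0$ and all $\beta_j<h$. Choose such a $\beta$ which is minimal in the coordinatewise order, and multiply $T^\eps$ by
\[
\prod_{j=1}^d u_j^{h-1-\beta_j}\,v_j^{w-w_j+\beta_j}\,G_0(x_j,z_j).
\]
The term indexed by $\beta$ becomes $c_\beta H^{\otimes d}$, where $H=u^{h-1}v^wG_0$. By minimality, every other term has an index $\beta'$ with $\beta'_j>\beta_j$ for some $j$. It therefore becomes a product of binary forms, one of which is a multiple of $G$.

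Thus, modulo $J_d$, the form $H^{\otimes d}$ is a sum of such products. Taking the $r$-th tensor power gives $H^{\otimes dr}\in J_{dr}$. So $H$ is null, although it is not divisible by $u^h$. This contradiction proves \eqref{eq:claim}.

If $u$ were proportional to $x$ or $z$, then \eqref{eq:claim} would say that $T$ has no corner. So we may take $u=x-\alpha z$ with $\alpha\in F^*$, and \eqref{eq:claim} gives $h\le\mu_F(\alpha)$.
\end{proof}

\subsection{Tiling a cube.}
We first pass from fields to the integers.

\begin{lemma}\label{lem:assemble}
Let $q=p_1\cdots p_r$ be a product of primes, not necessarily distinct. Suppose $q1_X$ is an integer combination, with bounded coefficients, of copies inside $X$. Suppose also that each $B_i$ is a box for which $1_{B_i}$ is congruent modulo $p_i$ to an integer combination of copies inside $B_i$. Then $X\times B_1\times\dots\times B_r$ has a signed tiling.
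\end{lemma}

\begin{proof}
Modulo copies, $1_{B_i}=p_ih_i$ for some integer function $h_i$ on $B_i$. So the indicator function of the product is, modulo a bounded combination of copies, equal to $(q1_X)\otimes h_1\otimes\dots\otimes h_r$. This is itself such a combination.
\end{proof}

For each prime $p$, the form $g_{\overline\F_p}$ divides $b_l$ whenever $l$ is sufficiently divisible. Indeed, its finitely many zeros are roots of unity, and if $p^s\mid l$, then every $l$-th root of unity is a zero of $b_l$ of multiplicity at least $p^s-1$. By Proposition~\ref{prop:null}, a box as required in Lemma~\ref{lem:assemble} therefore exists for every prime.

\begin{theorem}\label{thm:sides}
Let $T$ have a corner. There are a finite set of primes $\Pi$ and an integer $l_0$ such that, for $l\ge l_0$, the following are equivalent.
\begin{enumerate}
\item[(1)] $T$ stably tiles the cube of side $l$.
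\item[(2)] $g_F$ divides $b_l$ for every algebraically closed field $F$.
\item[(3)] $g_F$ divides $b_l$ for $F=\C$ and for $F=\overline\F_p$ with $p\in\Pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:nec}(iii) below shows that (1) implies (2), and (2) clearly implies (3).

Write $g=g_\C$. By Proposition~\ref{prop:null}, the forms $gx^e$ and $gz^e$ are null over $\C$ for some $e$. Clearing denominators, we find positive integers $q,n$ such that $q(gx^e)^{\otimes n}$ and $q(gz^e)^{\otimes n}$ lie in $J_n$ over $\Z$. Let $\Pi$ be the set of primes dividing $q$. Choose $l_0\ge\max(2w,\deg g+2e)$ so large that, for each $p\in\Pi$, Proposition~\ref{prop:null} applies over $\overline\F_p$ in all degrees from $l_0-1$ on.

Assume (3), with $l\ge l_0$. As $g$ is monic, we can write $b_l=gx^eA+gz^eB$ with integer forms $A$ and $B$. Expanding the tensor power gives $q\,b_l^{\otimes2n}\in J_{2n}$ over $\Z$. For each $p\in\Pi$, the form $b_l$ is null over $\overline\F_p$. By Lemma~\ref{lem:assemble}, some cube $[l]^{n'}$ has a signed tiling. Proposition~\ref{prop:trade} now gives (1).
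\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}(a)]
By hypothesis, the zeros of $g_\C$ are simple and are roots of unity. None equals $1$, because $D_\eps(1)=|T|$. So $g_\C$ divides $b_l$ for all sufficiently divisible $l$. The same is true over $\overline\F_p$ for each of the finitely many $p\in\Pi$. Hence condition (3) holds for some $l\ge l_0$.
\end{proof}

\subsection{Tiling an orthant.}
Functions on $\N^a$ are power series in $x_1,\dots,x_a$, and the orthant itself is $\prod_i(1-x_i)^{-1}$. Write $\|Q\|$ for the supremum of the absolute values of the coefficients of $Q$. The next lemma removes the obstruction caused by multiple roots.

\begin{lemma}\label{lem:bounded}
Let $P=b_N^K$, where $N\ge2$ and $K\ge1$, and put $a=K+1$. There are power series $Q_1,\dots,Q_a$ with bounded integer coefficients such that
\[
\prod_{i=1}^a(1-x_i)^{-1}=\sum_{i=1}^aP(x_i)\,Q_i.
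\]
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the space of sums $\sum P(x_i)Q_i$ in which the $Q_i$ have bounded \emph{real} coefficients. It is closed under multiplication by polynomials.

We first show that $1\in\mathcal I$. For $j\ge0$, define polynomials
\[
u_j=2^{-j}(1+y+\dots+y^{2^j-1}),\qquad v_j=\frac{1-u_j}{1-y},\qquad \varphi_j=1-(1-u_j)^K.
\]
Then $\varphi_0=1$. Every positive power of $u_j$ has norm at most $2^{-j}$, so $\|\varphi_j\|\le2^{K-j}$. The polynomial $v_j$ has at most $2^j$ non-zero coefficients, all in $[0,1]$, so $\|v_j^K\|\le2^{j(K-1)}$. Moreover,
\[
\varphi_j-\varphi_{j+1}=(1-y)^K(v_{j+1}^K-v_j^K).
\]
Changing one factor at a time, we obtain
\[
\prod_{i=1}^a\varphi_j(y_i)-\prod_{i=1}^a\varphi_{j+1}(y_i)=\sum_{i=1}^a(1-y_i)^KQ_{i,j},
\]
where $\|Q_{i,j}\|=O(2^{j(K-1)}2^{-jK})=O(2^{-j})$. Sum over $j$ and substitute $y_i=x_i^N$. Since $P(x)$ divides $(1-x^N)^K$, we get $1\in\mathcal I$. So $\mathcal I$ contains all polynomials.

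Next, $(1-x)^{-1}=r(x)+P(x)(1-x)^{-1}/P(1)$ for a polynomial $r$. Changing one factor at a time again shows that $\prod(1-x_i)^{-1}\equiv\prod r(x_i)\equiv0$ modulo $\mathcal I$. This gives a real solution $(Q_i)$.

Finally we round. Since $P(0)=1$, for each $i\ge2$ we can choose a series $W_i$ with coefficients in $[0,1)$, recursively in the degree in $x_1$, such that $Q_i'=Q_i-P(x_1)W_i$ has integer coefficients. Put $Q_1'=Q_1+\sum_{i\ge2}P(x_i)W_i$. Then $(Q_i')$ is another bounded solution, and so $P(x_1)Q_1'$ has integer coefficients. As $P$ is a unit in $\Z[[x_1]]$, so does $Q_1'$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}(b)]
Let $N\ge2$ be a common multiple of the orders of the roots. For large $K$, the form $P=b_N^K$ is a multiple of $g_\C$ and is null over $\C$. So, for some positive integers $q$ and $n$, the polynomial $qP^{\otimes n}$ is a finite integer combination of copies inside $\N^n$.

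Multiply together $n$ instances of Lemma~\ref{lem:bounded}, in disjoint sets of variables. Each resulting term is $P^{\otimes n}$, in some $n$ of the variables, times a bounded integer series. Hence $q1_{\N^{an}}$ is a bounded integer combination of copies inside $\N^{an}$. By Lemma~\ref{lem:assemble} and Proposition~\ref{prop:trade}, copies of $T$ tile $\N^{an}\times B$ for some box $B$. Translates of this region tile an orthant.
\end{proof}

\subsection{What is never a rep-tile.}\label{sec:never}
We now drop the assumption that $T$ has a corner. The following proposition completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:rep}. Its first part is Golomb's argument \cite{Gol66}.

\begin{proposition}\label{prop:nec}
Let $T$ be a polycube.
\begin{enumerate}
\item[(i)] If $T_n$ tiles a box, it is a rep-tile. If it is a rep-tile, it tiles an orthant.
\item[(ii)] If $T_n$ tiles an orthant, then $T$ has a corner and all its roots are roots of unity.
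\item[(iii)] If $T_n$ tiles $\prod[0,l_i]$, then for every $F$ and $\alpha\in F^*$, the polynomial $(x-\alpha)^{\mu_F(\alpha)}$ divides one of the $b_{l_i}$. In particular, $T$ has no double root.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lattice}, all the tilings in question consist of copies.

(i) A box with integer sides tiles a cube of some side $m\ge2$, and this cube tiles $mT_n$. If $T_n$ tiles $mT_n$, then it tiles $m^jT_n$ for every $j$. That region agrees with an orthant within distance $m^j$ of its lexicographically least point. A diagonal argument gives a tiling of the orthant.

(ii) The copy covering the origin shows that $T$ has a corner. Suppose $\alpha$ is a root with $|\alpha|<1$. The function $v\mapsto\alpha^{v_1+\dots+v_n}$ is absolutely summable on $\N^n$ and has sum zero on every copy. Its total sum is $(1-\alpha)^{-n}\ne0$, which is a contradiction. Replacing $\eps$ by $-\eps$ shows that the set of roots is closed under inversion, so all roots lie on the unit circle. They are algebraic integers, and their Galois conjugates are again roots. By Kronecker's theorem they are roots of unity.

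(iii) Let $h=\mu_F(\alpha)$, and work in $\bigotimes_{i=1}^nF[x_i]/\big((x_i-\alpha)^h\big)$. Every copy is zero in this ring, so the pure tensor $\prod b_{l_i}(x_i)$ is zero. One of its factors must then be zero. Over $\C$, no $b_l$ has a multiple zero.
\end{proof}

Neither implication in (i) can be reversed, even stably. For the first, this is Theorem~\ref{thm:ring}. For the second, take $T=\{0,1,3,4\}\subset\Z$, whose polynomial is $(1+x)(1+x^3)$. It stably tiles an orthant by Theorem~\ref{thm:main}(b). It has the double root $-1$, so it tiles no box. For large $m$, the region $mT_n$ consists of two boxes too far apart for one copy to meet both. Hence no $T_n$ is a rep-tile.

\begin{thebibliography}{BCKS}

\bibitem[Bar]{Bar} F.~W. Barnes, \emph{Algebraic theory of brick packing I, II}, Discrete Math. 42 (1982), 7--26 and 129--144.

\bibitem[BCKS]{BCKS} R.~Blair, P.~Cahn, A.~Kjuchukova and H.~Schwartz, \emph{Rep-tiles}, arXiv:2412.19986.

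\bibitem[BMR]{BMR} R.~Blair, Z.~Marley and I.~Richards, \emph{Three-dimensional rep-tiles}, preprint, 2021.

\bibitem[dB]{dB} N.~G. de Bruijn, \emph{Filling boxes with bricks}, Amer. Math. Monthly 76 (1969), 37--40.

\bibitem[DL]{DL} E.~D. Demaine and S.~Langerman, \emph{Tiling 3D space by (translates of) a single polycube is undecidable}, arXiv:2610.12392.

\bibitem[Go1]{Gol64} S.~W. Golomb, \emph{Replicating figures in the plane}, Math. Gaz. 48 (1964), 403--412.

\bibitem[Go2]{Gol66} S.~W. Golomb, \emph{Tiling with polyominoes}, J. Combin. Theory 1 (1966), 280--296.

\bibitem[Gru]{Gru} V.~Gruslys, \emph{Decomposing the vertex set of a hypercube into isomorphic subgraphs}, preprint, 2016.

\bibitem[GLTa]{GLT} V.~Gruslys, I.~Leader and T.~S. Tan, \emph{Tiling with arbitrary tiles}, Proc. London Math. Soc. 112 (2016), 1019--1039.

\bibitem[GLTo]{GLTom} V.~Gruslys, I.~Leader and I.~Tomon, \emph{Partitioning the Boolean lattice into copies of a poset}, J. Combin. Theory Ser. A 161 (2019), 81--98.

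\bibitem[HR]{HR} R.~Hochberg and M.~Reid, \emph{Tiling with notched cubes}, Discrete Math. 214 (2000), 255--261.

\bibitem[Yan]{Yang} J.~Yang, \emph{Rectangular tileability and complementary tileability are undecidable}, European J. Combin. 41 (2014), 20--34.

\end{thebibliography}
\end{document}
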